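\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cU{{\mathcal U}}
\newcommand\bc{{\mathbf c}}
\newcommand\one{{\mathbf 1}}
\newcommand\mg{{\mathfrak m}}
\newcommand\eps{\varepsilon}
\newcommand\spec{\operatorname{spec}}
\newcommand\clos{\operatorname{clos}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\qedsymbol{\rule{2mm}{2mm}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
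\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Spectrum of the Complex Anderson Model]
{Periodic Limit Operators Do Not Determine\\ the Spectrum of the Complex Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The almost sure spectrum of a self-adjoint Anderson model is the closure of the
union of the spectra of its periodic realisations. We show that this fails on
$\Z$ for complex potentials, even at arbitrarily weak disorder. We construct a
set of single-site values, consisting of a convergent sequence and its limit,
for which the almost sure spectrum contains an open disc that meets no periodic
spectrum and contains no eigenvalue of any finite section. Deleting any one
isolated value removes the whole disc from the spectrum. In particular, the
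spectrum is a discontinuous function of the single-site support and cannot be
computed from it with error control. The proof is by a renormalisation in which
the model reproduces itself at ever smaller scales while losing its dependence
on the spectral parameter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
For $b\in\ell^\infty(\Z)$ let $A_b$ be the discrete Schr\"odinger operator on
$\ell^2(\Z)$ given by
\[
A_bx(n)=x(n-1)+x(n+1)+b(n)x(n),\qquad n\in\Z .
\]
Let $\Sigma\subset\C$ be compact and non-empty. A potential $b\in\Sigma^\Z$ is
\emph{pseudo-ergodic} \cite{Davies} if its translates are dense in $\Sigma^\Z$.
This happens almost surely in the \emph{Anderson model}, where the $b(n)$ are
independent and have a common law with support $\Sigma$. Every $A_c$ with
$c\in\Sigma^\Z$ is then a limit operator of $A_b$. By a theorem of
Chandler-Wilde and Lindner \cite[Theorem 7.6]{CWL}, the spectrum and the
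essential spectrum of $A_b$ both equal
\begin{equation}\label{eq:S}
S(\Sigma):=\bigcup_{c\in\Sigma^\Z}\spec A_c
=\bigcup_{c\in\Sigma^\Z}\{\lambda: A_cx=\lambda x\text{ has a bounded solution }x\ne0\}.
\end{equation}

These unions run over uncountably many potentials, and for most of them nothing
can be calculated. The periodic ones are the exception, since their spectra are
given by polynomial equations. The standard way to draw $S(\Sigma)$ is
therefore to draw its subset
\[
\Pi(\Sigma):=\clos\bigcup\{\spec A_c: c\in\Sigma^\Z\text{ periodic}\}.
\]
Does this give the whole spectrum? We prove that in general it does not, and
that the missing part can contain an open set.

\subsection{A Brief History}
\textbf{Periodic Approximation.} For real $\Sigma$ one has
$S(\Sigma)=\Sigma+[-2,2]$ by Kunz and Souillard \cite{KS}, so constant
potentials suffice. The general principle that periodic realisations determine
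the spectrum of a self-adjoint random operator goes back to Kirsch and
Martinelli \cite{KM}. Its proof uses the fact that, for a normal operator, an
approximate eigenvalue lies close to the spectrum.

Without normality, periodic operators still determine the closed numerical
range (Hagger \cite[Corollary 14]{Hagger1}) and the pseudospectra (see Colbrook
\cite{Colbrook}). They are a main source of lower bounds for the spectrum in the
work of Davies \cite{Davies} and Martinez \cite{Martinez}. For the Feinberg--Zee
random hopping matrix, Chandler-Wilde, Chonchaiya and Lindner \cite{CCL1}
conjectured that the periodic spectra are dense in the spectrum. Chandler-Wilde
and Davies \cite{CD} proved that they are dense in the unit disc, and Hagger
\cite{Hagger2} proved that eigenvalues of finite sections are dense in them.
From the other side, \cite{CCL2} gives computable supersets that converge to the
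spectrum of any tridiagonal pseudo-ergodic operator. The identity $S=\Pi$ would
supply a stopping criterion for that computation.

Two known phenomena should be distinguished from ours. For asymmetric hopping,
the eigenvalues of a \emph{typical} large random matrix fill curves although
the spectrum is two-dimensional \cite{GK}; we take the union over \emph{all}
realisations. And if off-diagonal entries may vanish there are trivial
counterexamples. Periodic weighted shifts with weights in $\{0,1\}$ have
spectrum $\{0\}$ or the unit circle, while the pseudo-ergodic ones have the
closed unit disc. In our operators both off-diagonals are identically $1$.

\textbf{Stability and Hyperbolicity.} In terms of transfer matrices, $S=\Pi$
says that a set of matrices whose products stay non-elliptic under small changes
of $\lambda$ must be uniformly hyperbolic. Statements of this type, with all
perturbations of the generators allowed, are Sullivan's theorem for Kleinian
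groups \cite{Sullivan} and Avila's theorem for finite subsets of $SL(2,\R)$
(see \cite{ABY}). Our example is an open set of stable but non-hyperbolic
parameters for a compact subset of $SL(2,\C)$.

\subsection{Summary and the Main New Results}
By a \emph{finite section} over $\Sigma$ we mean a finite tridiagonal matrix
with diagonal entries in $\Sigma$ and ones on the two adjacent diagonals. We
write $\D$ for the open unit disc.

\begin{Theorem}\label{thm:main}
For every $r>0$ there are a countable compact set $\Sigma\subset r\D$, with
exactly one accumulation point, and an open disc $\Omega$ centred at $2$, such
that:
\begin{itemize}
\item[(i)] $\Omega\subset S(\Sigma)$;
\item[(ii)] $\Omega\cap\Pi(\Sigma)=\varnothing$, and no finite section over
$\Sigma$ has an eigenvalue in $\Omega$;
\item[(iii)] $\Omega\cap S(\Sigma')=\varnothing$ for every non-empty compact
$\Sigma'\subsetneq\Sigma$.
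\end{itemize}
\end{Theorem}

So, for any single-site law with support $\Sigma$, the disc lies in the almost
sure essential spectrum. Yet no truncation of any realisation, with Dirichlet
or periodic boundary conditions, has an eigenvalue there.

\begin{Corollary}\label{cor:main}
The map $\Sigma\mapsto S(\Sigma)$ is not continuous in the Hausdorff metric. No
algorithm which can request finite Hausdorff approximations of $\Sigma$, of any
accuracy, returns $S(\Sigma)$ to a prescribed Hausdorff accuracy for every
compact $\Sigma$.
\end{Corollary}

The proof rests on an energy which is additive along products of transfer
matrices (Section \ref{sec:energy}). If the energy of all products is suitably
bounded below throughout $\Omega$, then (ii) follows. We choose the values of
the potential so that a product gains energy unless they occur in a prescribed
cyclic order, in which certain short blocks may be repeated at will.

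In Section \ref{sec:gates} we design such a cycle in a continuous time model.
It gains energy unless the numbers of repetitions are exactly right. When they
are right, its transfer matrix is insensitive, to high order, to perturbations
of the system, including changes of $\lambda$. In Section \ref{sec:renorm} we
split two values on the cycle into tiny clusters. Correctly traversed cycles
then form a new system of the original kind, with the clusters as its values and
with a far weaker dependence on $\lambda$. Section \ref{sec:proof} iterates this
step.

Several ideas come from elsewhere. The energy and the admittance matrix are
those of a two-port in circuit theory. Cancelling a systematic error to
arbitrary order by means of Lie brackets is the principle of composite pulses in
quantum control \cite{BHC,LK}. A local rule which enforces a copy of itself at a
larger scale is familiar from aperiodic tilings \cite{DRS}. The difficulty here
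is to cancel the errors along one product while controlling all the others.

\section{Transfer Matrices and Their Energy}\label{sec:energy}

Matrices act on vectors $w=(J,\psi)^T\in\C^2$. We call
\[
K_v=\begin{pmatrix}1&v\\0&1\end{pmatrix}\quad\text{a \emph{kick}},\qquad
F_\ell=\begin{pmatrix}1&0\\ \ell&1\end{pmatrix}\quad\text{a \emph{bond}}.
\]
Products are traversed from right to left, and words such as `first' and `after'
refer to this order. A \emph{solution} along a product is the sequence of images
of an initial vector. The \emph{sites} of a product of kicks and bonds are its
two ends and the places between consecutive bonds. Kicks do not change $\psi$,
so a solution has one value of $\psi$ at each site. We write $c,C$ for positive
constants which may change from line to line, and $\one=(1,1)^T$.

\begin{Definition}
Let $g\in SL(2,\C)$ and $(J',\psi')^T=g(J,\psi)^T$. The \emph{energy} of this
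solution is $E=\Re(J'\overline{\psi'}-J\overline\psi)$. The \emph{margin}
$\mg(g)$ is the supremum of those $m\in\R$ for which
$E\ge m(|\psi|^2+|\psi'|^2)$ for all solutions. A family of products of kicks
and bonds is \emph{coercive} if there is a $C$ such that, for all its members
and all solutions,
\[
\sum_{\text{\rm sites }n}|\psi_n|^2\le C(|E|+|\psi|^2+|\psi'|^2).
\]
\end{Definition}

We will use the following elementary facts freely.
\begin{itemize}
\item Energy is additive along a product. A kick $K_v$ contributes
$\Re v\,|\psi|^2$ and a bond $F_\ell$ contributes $\Re\ell\,|J|^2$. Attaching
bounded kicks at the two ends preserves coercivity, and changes the margin by at
most the larger modulus of their real parts.
\item If $g_{21}\ne0$ then $g=K_{a'}F_\ell K_a$ for unique $a,a',\ell$, which
are holomorphic coordinates for $g$. Further, $(-J,J')^T=Y(g)(\psi,\psi')^T$,
where
\[
Y(g)=\frac1{g_{21}}\begin{pmatrix}g_{22}&-1\\-1&g_{11}\end{pmatrix}.
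\]
So $E$ is the Hermitian form of the real symmetric matrix $\Re Y(g)$, and
$\mg(g)$ is its least eigenvalue.
\item Reversing the order of a product of kicks and bonds preserves margins and
coercivity: read the solutions backwards with $-J$ in place of $J$.
\item The substitution $J=\sigma\tilde J$, with $\sigma>0$, replaces
$K_v,F_\ell,E$ by $K_{v/\sigma},F_{\sigma\ell},E/\sigma$. We call this working
\emph{at scale $\sigma$}.
\end{itemize}

\begin{Definition}
A \emph{chain} is a quadruple $\bc=(\ell_0,\ell_1,\tau_0,\tau_1)\in\C^4$, with
indices read modulo $2$. A \emph{word} in $\bc$ over $\cA\subset\C$, of length
$q-p\ge1$, is a product
\[
F_{\ell_{q-1}}K_{v_{q-1}+\tau_{q-1}}\cdots F_{\ell_{p+1}}K_{v_{p+1}+\tau_{p+1}}F_{\ell_p}
\]
with \emph{letters} $v_{p+1},\dots,v_{q-1}\in\cA$. The \emph{monodromy} of a
sequence $(v_n)$ with even period $p$ is the product of the matrices
$F_{\ell_n}K_{v_n+\tau_n}$, $n=0,\dots,p-1$.
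\end{Definition}

The equation $A_bx=\lambda x$ corresponds to the chain $(1,1,\tau,\tau)$, with
$\tau=\lambda-2$, and to the letters $v_n=-b(n)$. Here $\psi_n=x(n)$, and
$J=x(n+1)-x(n)$ on the bond from $n$ to $n+1$.

Our first lemma lets pieces of positive margin pay for their neighbours.

\begin{Lemma}\label{lem:cut}
Let $h>0$ and $g=g_mK_{v_{m-1}}\cdots g_2K_{v_1}g_1$, where $\Re v_i\ge-h$ and
$\mg(g_i)\ge-h$ for all $i$. Suppose that, of any two consecutive $g_i$, at
least one has margin $\ge3h$. Then $\mg(g)\ge-h$. For fixed $h$, such products
form a coercive family if the $g_i$ are taken from a coercive family.
\end{Lemma}
\begin{proof}
Let $\psi_0,\dots,\psi_m$ be the values at the ends of the $g_i$. Write the
energy of $g_i$ as $E_i=T_i+m_i(|\psi_{i-1}|^2+|\psi_i|^2)$, where $m_i=3h$ if
$\mg(g_i)\ge3h$ and $m_i=-h$ otherwise. Then $T_i\ge0$ and
\[
E+h(|\psi_0|^2+|\psi_m|^2)\ge\sum_iT_i+h\sum_{0<i<m}|\psi_i|^2 .
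\]
This proves the first claim. It also bounds $\sum|E_i|+\sum|\psi_i|^2$ by a
multiple of $|E|+|\psi_0|^2+|\psi_m|^2$, which proves the second.
\end{proof}

The next lemma shows that imaginary kicks of size $\eta$ force an energy of size
$\eta^2$.

\begin{Lemma}\label{lem:small}
Fix $l_1,\dots,l_r>0$ and real $t_1,\dots,t_{r-1},c_0,\dots,c_r$ such that
$V+\sum c_j>0$, where
\[
V=\min_{\xi\in\R}\sum_{j=1}^rl_j(\xi+t_1+\dots+t_{j-1})^2 .
\]
Let $g=K_{v_r}F_{L_r}\cdots K_{v_1}F_{L_1}K_{v_0}$, where, as $\eta\to0^+$,
\[
L_j=O(1),\quad \Re L_j\ge l_j,\quad \Re v_j\ge(c_j+o(1))\eta^2,\quad
v_j=i\eta t_j+O(\eta^2)\ \ (0<j<r).
\]
Then $E\ge c\eta^2\sum_j|\psi_j|^2$ for all small $\eta$. If all $t_j\ge1$ then
$V\ge\frac1{12}r(r^2-1)\min l_j$.
\end{Lemma}
\begin{proof}
Normalise by $\max|\psi_j|=1$. We have
$E\ge\sum l_j|J_j|^2+\eta^2\sum(c_j+o(1))|\psi_j|^2$, and may assume that
$E\le\eta^2$. Then $J_j=O(\eta)$, so $\psi_j=\psi_0+O(\eta)$ and
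$|\psi_0|=1+O(\eta)$. Hence
\[
J_j=i\eta\psi_0(\xi+t_1+\dots+t_{j-1})+O(\eta^2)
\]
for some bounded $\xi\in\C$, and $E\ge\eta^2(V+\sum c_j+o(1))$. For the last
claim, compare with the variance of $r$ consecutive integers.
\end{proof}

\section{Gates}\label{sec:gates}

In this section products may also contain factors $e^{tX}$, with $X$ trace-free
and $t\ge0$. We call such a factor a \emph{leg} of \emph{duration} $t$. Along it
a solution obeys $\dot w=Xw$, and $\int|w|^2$ denotes the integral over all legs
of a product. Later, a leg will be a short block repeated many times.

Suppose that a product equals some $F_\ell$, which means that it fixes
$(0,1)^T$. Let $w$ be the solution starting from $(0,1)^T$. If we insert a factor
$e^{sZ}$, with $Z$ trace-free, at some place, then the new product $g$ satisfies
\begin{equation}\label{eq:var}
\frac d{ds}\Big|_{s=0}\one^TY(g)\one=\frac d{ds}\Big|_{s=0}g_{12}=\det(Zw,w),
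\end{equation}
with $w$ evaluated at that place (and $\ell\ne0$ for the first expression). The
first equality follows from $\one^TY\one=(g_{11}+g_{22}-2)/g_{21}$ and
$\det g=1$. The second holds because the later factors preserve determinants.

\subsection{The Spiral Gate}

\begin{Definition}
The \emph{gate} with data $(X_1,X_2,\kappa_0,\kappa_1,\kappa_2)$ is the family
\[
g(t)=K_{\kappa_2}e^{t_2X_2}K_{\kappa_1}e^{t_1X_1}K_{\kappa_0},\qquad t\in[0,\infty)^2 .
\]
It is \emph{tuned} at $T>0$ if $g(T,T)$ fixes $(0,1)^T$ and, for the
corresponding solution, the number $\det(X_jw,w)$, which is constant along leg
$j$, is purely imaginary for $j=1,2$.
\end{Definition}

We call $K_{\kappa_0},K_{\kappa_2}$ the \emph{outer kicks}. Put $t^*=(T,T)$ and
$\Delta(t)=\min(1,|t-t^*|^2)$. By \eqref{eq:var}, a tuned gate with
$g(t^*)=F_\ell$, $\ell\neq0$, has
\begin{equation}\label{eq:tuned}
\Re Y(g(t^*))=\Re(1/\ell)\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
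\nabla_t\,\one^T\Re Y(g(t))\one\big|_{t=t^*}=0 .
\end{equation}

\begin{Example}\label{ex:spiral}
Let $\frac1{20}\le\alpha\le\frac1{10}$, let $\beta$ and $T$ be large, and put
\[
X(q)=\begin{pmatrix}0&q\\1&0\end{pmatrix},\qquad k=\frac{1+i\alpha}2,\qquad
R=\sqrt{k^2-i\beta},\quad \Re R>0 .
\]
Thus $R\sim\sqrt\beta\,e^{-i\pi/4}$ as $\beta\to\infty$. Let
$\Psi(t)=\cosh kt+(R/k)\sinh kt$ and $\mu=-2\dot\Psi(T)/\Psi(T)$. The
\emph{spiral gate} has the data $(X(k^2),X(k^2),R,\mu,R)$. At $t=t^*$ the
solution starting from $(0,1)^T$ has $\psi=\Psi(t)$ on the first leg and
$\psi=\Psi(T-t)$ on the second, and it returns to $(0,1)^T$. On both legs
$\det(Xw,w)=k^2-R^2=i\beta$. So the spiral gate is tuned at $T$.
\end{Example}

The next lemma says that $t^*$ is the only choice of durations at which this
gate fails to gain energy, and that this is a robust property.

\begin{Lemma}\label{lem:spiral}
There are $\beta_0,T_0$ such that, for $\beta\ge\beta_0$, $T\ge T_0$ and every
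$\alpha\in[\frac1{20},\frac1{10}]$, the data of the spiral gate have a
neighbourhood $U$ with the following properties, for some $c,C>0$. For all data
in $U$,
\begin{equation}\label{eq:G0}
\Re\kappa_0,\ \Re\kappa_2\ge5,\qquad
\frac d{dt}\Re(J\overline\psi)\ge\frac15|w|^2\quad\text{on both legs}.
\end{equation}
If the data lie in $U$, within distance $\epsilon$ of data in $U$ that are tuned
at $T$, then, for all $t\in[0,\infty)^2$,
\begin{align}
E&\ge c|\psi'-\psi|^2+(c\Delta(t)-C\epsilon)(|\psi|^2+|\psi'|^2),\label{eq:G1}\\
E&\ge\frac1{10}\int|w|^2-C(|\psi|^2+|\psi'|^2).\label{eq:G2}
\end{align}
The same holds for the complex conjugate of the spiral gate.
\end{Lemma}
\begin{proof}
Below, $o(1)$ refers to $\beta,T\to\infty$ and is uniform in $\alpha$. The last
claim follows from the others by conjugation.

\emph{Step 1: short legs.} For $X(k^2)$ we have
$\frac d{dt}\Re(J\overline\psi)=|J|^2+\frac14(1-\alpha^2)|\psi|^2$, and
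$\mu=-2k+o(1)$. So in a small $U$ we have \eqref{eq:G0}, $|\kappa_1|\le2$ and
$|\dot\psi|^2\le2|w|^2$. If $\psi_{\rm mid}$ is the value between the legs, it
follows that
\begin{equation}\label{eq:crude}
E\ge5(|\psi|^2+|\psi'|^2)+\frac15\int|w|^2-2|\psi_{\rm mid}|^2 .
\end{equation}
Let $t_0=1/80$. If $t_1\le t_0$ then
$2|\psi_{\rm mid}|^2\le4|\psi|^2+\frac1{10}\int|w|^2$ by Cauchy--Schwarz, and
both \eqref{eq:G1} and \eqref{eq:G2} follow. The case $t_2\le t_0$ is the same.
It remains to treat the compact square $[t_0,\infty]^2$.

\emph{Step 2: a scalar criterion.} In this step and the next we consider the
spiral gate itself. Define the functions of $t\in[t_0,\infty]$
\[
\gamma=k\coth kt,\quad \varsigma=\frac k{\sinh kt},\quad \rho=\Re(R+\gamma),\quad
p=\gamma-\frac{\varsigma^2}{2\rho},\quad r=\frac{|\varsigma|^2}{2\rho}.
\]
Note that $\rho\to\infty$ uniformly. A subscript $j$ means evaluation at $t_j$.
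Put
\[
D=\mu+\gamma_1+\gamma_2,\qquad f(t)=|\mu+p_1+p_2|-r_1-r_2,
\]
so that $|D|-2r_1-2r_2\le f\le|D|$. Where $D\ne0$, eliminating $\psi_{\rm mid}$
gives
\[
Y(g(t))=\begin{pmatrix}R+\gamma_1&0\\0&R+\gamma_2\end{pmatrix}
-\frac1D\begin{pmatrix}\varsigma_1^2&\varsigma_1\varsigma_2\\
\varsigma_1\varsigma_2&\varsigma_2^2\end{pmatrix}.
\]
Thus $\Re Y$ is congruent to $I-\Re(yy^T)$, where
$y_j=\varsigma_j/(\sqrt D\sqrt{\rho_j})$. The latter matrix is positive on the
vectors orthogonal to $\Re y$, and its determinant is
$|1-\frac12y^Ty|^2-\frac14|y|^4$. Hence $\Re Y$ has a positive eigenvalue, and
$\det\Re Y$ is $f$ times a continuous factor, which is positive at $t^*$ and
wherever $f>0$.

At $t=T$ we have $\mu=-2\gamma+2\varsigma^2/(R+\gamma)$. So $D\ne0$ at $t^*$, and
\[
\mu+2p(T)=2r(T)N,\qquad
N:=\frac{\varsigma^2}{|\varsigma|^2}\,\frac{\overline{R+\gamma}}{R+\gamma}\bigg|_{t=T}
=i\,\frac{k^2}{|k|^2}\,e^{-i\alpha T}+o(1).
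\]
In particular $f(t^*)=0$. By \eqref{eq:tuned}, $\det\Re Y$ is stationary at
$t^*$, and hence so is $f$.

\emph{Step 3: $f(t)\ge c\Delta(t)$.} By symmetry let $t_1\le t_2$. Suppose first
that $t_1\ge T-\log4$. Put $\chi=\Re(\overline N(p-k))-r$. Since $|N|=1$,
\[
f(t)\ge\chi(t_1)+\chi(t_2)-2\chi(T).
\]
The two sides agree to first order at $t^*$, so $\chi'(T)=0$. We have
$\gamma-k=2kh$, where $h(t)=1/(e^{2kt}-1)$. Therefore
\[
e^T\chi(T+s)\to\chi_0(s):=-e^{-s}(\sin\alpha s+\alpha\cos\alpha s),
\]
together with two derivatives, uniformly for $s\ge-\log4$. Now
$\chi_0'(s)=(1+\alpha^2)e^{-s}\sin\alpha s$. So $\chi_0$ attains its minimum on
$[-\log4,\infty]$ only at $0$, and $\chi_0''(0)>0$. For large $\beta$ and $T$
this gives $\chi(T+s)-\chi(T)\ge c\min(1,s^2)$, as required.

Now let $t_0\le t_1\le T-\log4$, and put $h_0(t)=1/(e^t-1)$. From
$|1-e^{-i\alpha t}|\le\alpha t$ we get $|e^{i\alpha t}h(t)-h_0(t)|\le\alpha h_0(t)$.
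Also $h_0(t_2)\le e^{t_1-t_2}h_0(t_1)$. Consequently
\[
\Re\big(e^{i\alpha t_1}(h(t_1)+h(t_2))\big)\ge(1-2\alpha-e^{-\pi/(2\alpha)})h_0(t_1)
\ge\tfrac34h_0(t_1).
\]
On the other hand $|\mu+2k|=(2+o(1))|2k|e^{-T}$, and $e^{-T}\le\frac14h_0(t_1)$.
So $|D|\ge(\frac14-o(1))|2k|h_0(t_1)$. Since $\varsigma^2=(\gamma-k)(\gamma+k)$,
we have $r_1+r_2=o(1)h_0(t_1)$. Thus $f>0$ on this compact region too.

\emph{Step 4: perturbation.} By Steps 2 and 3, the spiral gate has $D\ne0$ and
$\mg(g(t))\ge c\Delta(t)$ on $[t_0,\infty]^2$, and the larger eigenvalue of
$\Re Y$ is positive there. A matrix $X_j$ near $X(k^2)$ has eigenvalues
$\pm k_j$ with $\Re k_j>0$, and
$e^{tX_j}=\cosh(k_jt)I+k_j^{-1}\sinh(k_jt)X_j$. So $Y(e^{tX_j})$ extends
continuously to $t\in[t_0,\infty]$ and depends holomorphically on $X_j$. As
$D\ne0$, the same is true of $Y(g(t))$ for data in a small $U$, and
$|\psi_{\rm mid}|\le C(|\psi|+|\psi'|)$. With \eqref{eq:crude} this proves
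\eqref{eq:G2}.

Near $t^*$ the margin is a simple eigenvalue. For tuned data in $U$, it vanishes
at $t^*$ together with its gradient, by \eqref{eq:tuned}. By continuity its
Hessian is positive definite near $t^*$, and it is positive on the rest of the
square. So again $\mg(g(t))\ge c\Delta(t)$. Near $t^*$ the corresponding
eigenvector is $\one+O(|t-t^*|)$, so $E\ge c|\psi'-\psi|^2$ as well. This is
\eqref{eq:G1} for $\epsilon=0$. Changing the data by $\epsilon$ changes $Y$ by
$O(\epsilon)$, uniformly on the square, which gives the general case.
\end{proof}

\begin{Remark}
As a M\"obius map, $e^{tX(k^2)}K_R$ sends the right half-plane to the disc with
centre $p(t)$ and radius $r(t)$. These discs sweep out a thin spiral tube, and
Step 3 says that the tube touches its reflection in $-\mu/2$ at just one point.
The direction of the tube at that point, and with it the argument of
$\Psi(T)^2$, can be anything. This is what allows errors to cancel.
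\end{Remark}

\subsection{Cancelling Errors}
In Section \ref{sec:renorm} each leg will carry a real \emph{label} $d$. A
perturbation $z=(z_0,z_1,z_2,z_3)\in\C^4$ of the chain will change its
generator $X(q)$, to leading order, into
\[
X(q,z;d)=K_{-z_3d}\,X(q+z_0+z_1d+z_2d^2)\,K_{z_3d}.
\]
We now construct a product of gates which does not notice $z$ up to order $13$.
The proof works for any order; this is the one we need.

\begin{Theorem}\label{thm:flat}
There are integers $n,T\ge2$, labels $d_1^*,\dots,d_{2n}^*\in(1,1.01)$, and
constants $\ell_*,\delta,c,C>0$ with the following property. Let
$|\ell-\ell_*|\le\delta$. For $1\le j\le2n$, let $X_j(q,z)$ be a trace-free
holomorphic matrix function on $\D\times\D^4$, uniformly within $\delta$ of
$X(q,z;d_j^*)$.

Then there are $q_j$ with $|q_j|\le\frac12$, and gates $g_1,\dots,g_n$, where
$g_i$ has the generators $X_{2i-1}(q_{2i-1},z)$ and $X_{2i}(q_{2i},z)$ and its
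kicks are independent of $z$ and bounded by $C$, such that for $|z|\le\delta$:
\begin{itemize}
\item[(a)] each $g_i$ satisfies \eqref{eq:G0}--\eqref{eq:G2} with $\epsilon=|z|$;
\item[(b)] $\|g_n(t^*)\cdots g_1(t^*)-F_\ell\|\le C|z|^{14}$.
\end{itemize}
\end{Theorem}
\begin{proof}
In Steps 1--3 the generators are exactly $X(q,z;d)$ and all durations are $T$.

\emph{Step 1: first order.} For a product $g(z)$ with $g(0)=F_\ell$ put
\[
\Phi(g)=(\ell,\phi)\in\C\times\C^4,\qquad \phi=\nabla_zg_{12}(0).
\]
Clearly $\Phi$ is additive under multiplication. For the spiral gate with labels
$d,d'$ on its legs, the formula for $Y$ above and \eqref{eq:var} give
\[
\ell=\frac2{R+\gamma(T)},\qquad
\phi=\big(2Q,\ (d+d')Q,\ (d^2+d'^2)Q,\ (d'-d)(\Psi(T)^2-1)\big),
\]
where $Q=\int_0^T\Psi^2$. Take $\alpha=\frac1{20}+s/T$ with $s\in[0,2\pi]$, and
let $k_0,R_0$ be the values of $k,R$ at $\alpha=\frac1{20}$. As $T\to\infty$,
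uniformly in $s$ and for bounded $\beta$,
\[
\ell\to\ell^\infty(\beta):=\frac2{R_0+k_0},\qquad
e^{-T}\phi=\frac{(1+R_0/k_0)^2}{8k_0}\,e^{i(s+T/20)}\,y(d,d')+o(1),
\]
where $y(d,d')=(2,\,d+d',\,d^2+d'^2,\,2k_0(d'-d))$. Choose four pairs of labels
in $(1,1.01)$ whose vectors $y$ form a basis of $\C^4$; three different pairs
$(d,d)$ and one pair with $d\ne d'$ will do. Since
$\ell^\infty(\beta)\sim2e^{i\pi/4}\beta^{-1/2}$, we can fix $\beta_1\ge\beta_0$
so that the segment $\Lambda$ from $4\ell^\infty(\beta_1)$ to
$4\ell^\infty(4\beta_1)$ is neither horizontal nor vertical.

Multiply four spiral gates with these pairs of labels, with a common
$\beta\in[\beta_1,4\beta_1]$ and independent values of $s$. Follow them by four
more of the same kind, with their own parameters and with conjugated data. We
call the result an \emph{octet}. Octets are parametrised by a box
$\cP\subset\R^{10}$.

As $T\to\infty$, the set of values of $(\ell,e^{-T}\phi)$ on $\cP$ converges in
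the Hausdorff metric. The convex hull of a circle is a disc. So the convex hull
of the limit contains the product of the rhombus $\Lambda+\overline\Lambda$ and
a neighbourhood of $0\in\C^4$. The centre $l$ of this rhombus is real and
positive. Hence we can fix a large integer $T$ such that
\begin{equation}\label{eq:interior}
(l,0)\text{ is an interior point of the convex hull of }\Phi(\cP).
\end{equation}
We also require that $\partial_k\Psi(T)\ne0$ for all the gates used, the
derivative being taken at fixed $\beta$. This holds for large $T$, because
$\partial_k\log\Psi(T)=T+O(1)$.

\emph{Step 2: an ideal product.} Let $\mathcal J$ be the ring of polynomials in
$z$ modulo terms of degree $\ge14$, and $\mathfrak j$ its maximal ideal. Let
$\cN$ be the group of those $g\in SL(2,\mathcal J)$ for which $g(0)$ is some
$F_\ell$, and let $\cN_0$ be the subgroup with $g(0)=I$. The latter is a
connected algebraic group with Lie algebra $\mathfrak{sl}_2\otimes\mathfrak j$.
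Put
\[
H(\ell,\phi)=\exp\begin{pmatrix}0&\phi\cdot z\\ \ell&0\end{pmatrix}\in\cN,\qquad F=F_l=H(l,0).
\]
We claim that, for some $m$, the map
$(\zeta_1,\dots,\zeta_m)\mapsto H(\zeta_m)\cdots H(\zeta_1)\in\cN$ takes the
value $F^m$, and is a submersion, at points with all $\zeta_i$ arbitrarily close
to $(l,0)$.

We adapt a standard argument for algebraic groups \cite[\S7.5]{Humphreys}. Let
$G_p\subset\cN_0$ be the Zariski closure of the set of all
$H(l,\phi_p)\cdots H(l,\phi_1)F^{-p}$. It is irreducible, and
\[
G_p\subset G_{p+1},\qquad FG_pF^{-1}\subset G_{p+1},\qquad G_pF^pG_pF^{-p}\subset G_{2p}.
\]
So $G_p=G$ is independent of $p$ for large $p$. It is a closed submonoid, hence
a subgroup, and it is normalised by $F$. Differentiation at $\phi=0$ shows that
its Lie algebra contains $z_0Z,\dots,z_3Z$, where
\[
Z=\int_0^1F_{xl}\begin{pmatrix}0&1\\0&0\end{pmatrix}F_{-xl}\,dx .
\]
As $Z_{12}=1$, the conjugates of $Z$ by powers of $F$ span $\mathfrak{sl}_2$.
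The spaces $z_i\,\mathfrak{sl}_2$ generate $\mathfrak{sl}_2\otimes\mathfrak j$,
so $G=\cN_0$.

For large $p$, the product of $p$ factors $H(l,\phi_i)$ therefore attains every
point of a Zariski open dense set $O\subset\cN_0F^p$ as a submersion into that
coset. Choose $g\in O$ with $F^{2p}g^{-1}\in O$. This represents $F^m$, with
$m=2p$, at a point of submersion into $\cN_0F^m$. The automorphism
$z\mapsto\epsilon z$ makes the $\phi_i$ as small as we like. Letting the first
components of the $\zeta_i$ vary too gives a submersion into $\cN$. This proves
the claim.

\emph{Step 3: approximation by gates.} By \eqref{eq:interior} there are finitely
many $\pi_a\in\cP$ such that each $\zeta$ in a compact neighbourhood $U_*$ of
$(l,0)$ is a convex combination $\sum_a\lambda_a(\zeta)\Phi(\pi_a)$, with
continuous weights. Consider the step function on $[0,1]$ which takes the values
$\pi_a$ on consecutive intervals of lengths $\lambda_a(\zeta)$. Its averages
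over $N_1$ equal subintervals lie in the box $\cP$ and depend continuously on
$\zeta$. All but a bounded number of them are among the $\pi_a$. So the product
$B(\zeta)$ of the corresponding $N_1$ octets satisfies
$\Phi(B(\zeta))=N_1\zeta+O(1)$.

Let $\mathcal R_N$ be the automorphism of $\cN$ which replaces $z$ by $z/N^2$
and passes to scale $1/N$. For $g$ in a compact set, with $\Phi(g)=(\ell,\phi)$,
\[
\mathcal R_Ng=I+\frac1N\begin{pmatrix}0&\phi\cdot z\\ \ell&0\end{pmatrix}+O(N^{-2}).
\]
Hence $\mathcal R_{N_1N_2}(B(\zeta)^{N_2})$ is as close to $H(\zeta)$ as we
like, uniformly on $U_*$, if first $N_1$ and then $N_2$ is taken large.

By Step 2 there are a closed coordinate ball $\mathcal K\subset\cN$, centred at
$F^m$, and continuous maps $\zeta_i:\mathcal K\to U_*$ with
$H(\zeta_m(x))\cdots H(\zeta_1(x))=x$. Fix $N_1,N_2$ so that the map
\begin{equation}\label{eq:brouwer}
x\mapsto\mathcal R_{N_1N_2}\big(B(\zeta_m(x))^{N_2}\cdots B(\zeta_1(x))^{N_2}\big)
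\end{equation}
moves each point of $\mathcal K$ by less than a quarter of its radius. The
product in \eqref{eq:brouwer} consists of $n=8mN_1N_2$ gates, and their labels
do not depend on $x$. These are the $d_j^*$. We put $\ell_*=mN_1N_2\,l$.

\emph{Step 4: retuning.} Now let $X_j(q,z)$ be as in the theorem. Consider one
of the spiral gates in \eqref{eq:brouwer}, with parameters $k,\beta$; conjugate
gates are treated in the same way. Write $\tilde X_1(q),\tilde X_2(q)$ for the
two functions $X_j(q,0)$ assigned to its legs. For $q$ near $k^2$, let
$R_1(q),R_2(q)$ be the solutions near $R$ of
\[
\det(\tilde X_j(q)w_j,w_j)=i\beta,\qquad w_1=(R_1,1)^T,\quad w_2=(-R_2,1)^T .
\]
They exist and are holomorphic for small $\delta$, since the unperturbed
equation $q-R_j^2=i\beta$ has simple roots.

Use $q=k^2$ on the first leg. On the second leg choose $q$ near $k^2$ so that
$e^{-T\tilde X_2(q)}w_2(q)$ and $e^{T\tilde X_1(k^2)}w_1(k^2)$ have the same
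second component. This is again a perturbation of a simple root, as
$\partial_k\Psi(T)\ne0$. Take $R_1,R_2$ for the outer kicks, and choose the
middle kick to match the first components.

The resulting gate is tuned at $T$ when $z=0$. Its data depend continuously on
$(k,\beta)$, and they tend to those of the spiral gate, uniformly, as
$\delta\to0$. Since $(k,\beta)$ ranges over a compact set, Lemma
\ref{lem:spiral} gives (a) with uniform constants.

Replace every gate in \eqref{eq:brouwer} by its retuned version. By Cauchy's
estimates, for small $\delta$ the new continuous map moves each point by less
than half the radius of $\mathcal K$. By Brouwer's theorem its image contains
the concentric ball of half the radius. For small $\delta$ this ball contains
$\mathcal R_{N_1N_2}F_\ell$. At a preimage of that point, the product of the
gates agrees with $F_\ell$ up to order $13$ in $z$, which gives (b).
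\end{proof}

We also need to know what happens when gates are traversed wrongly or only in
part. A \emph{truncation} of a product of gates is obtained by deleting
everything before some leg, or everything after some leg, or both, and putting a
kick $K_{C_0}$ in place of each deleted part.

\begin{Lemma}\label{lem:string}
There are $C_0,c,C>0$ such that every product of at most $3n$ gates from Theorem
\ref{thm:flat}, with a common $z$ satisfying $|z|\le c$, has the following
properties.
\begin{itemize}
\item[(a)] If one of the gates has $\Delta(t)\ge\Delta_0$, and
$|z|\le c\Delta_0$, then the margin is at least $c\Delta_0$.
\item[(b)] Every truncation has margin at least $c$.
\item[(c)] The product and its truncations satisfy
$\int|w|^2\le C(|E|+|\psi|^2+|\psi'|^2)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\psi_0,\dots,\psi_m$ be the values at the ends of $m\le3n$ consecutive
gates, and put $Q=\sum|\psi_i|^2$ and $Q'=\sum|\psi_i-\psi_{i-1}|^2$. Then
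$Q\le C(Q'+|\psi_i|^2)$ for each $i$. By \eqref{eq:G1} the energy of these gates
is at least $cQ'-C|z|Q$. In case (a) there is a further term
$c\Delta_0|\psi_i|^2$ for some $i$, and (a) follows.

Consider a truncated end. If only an outer kick is missing from the gate there,
then for large $C_0$ the kick $K_{C_0}$ contributes at least $|\psi_0|^2$ more
than the missing one. If only one leg of that gate remains, together with its
outer kick, then by \eqref{eq:G0} these and $K_{C_0}$ contribute at least
$|\psi|^2+|\psi_0|^2$. Here $\psi_0$ is the value at the adjacent end of the
$m\ge0$ complete gates. In both cases the total energy is at least
$c(Q+|\psi|^2+|\psi'|^2)$. The remaining case, a single leg between two kicks
$K_{C_0}$, is clear. This proves (b).

In all cases these estimates give $Q\le C(|E|+|\psi|^2+|\psi'|^2)$. Now (c)
follows by summing \eqref{eq:G2} and using \eqref{eq:G0} on any leftover legs.
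\end{proof}

\section{Renormalisation}\label{sec:renorm}

Let $(\theta_0,\omega)\in\R\times\C$ be close to $(\frac25,1)$. Put
$\theta_1=1-\theta_0$, and take
\[
\bc_*=(\theta_0\omega,\theta_1\omega,0,0)
\]
as a reference chain. Its two bonds have a real ratio different from $1$. This
will allow the letters to enforce a \emph{directed} cyclic order.

\begin{Definition}
An \emph{$\eta$-chain} is a chain within $\eta^{13}$ of $\bc_*$ in the maximum
norm. A set $\cA\subset\C$ is \emph{$(\eta,p)$-passive} if every word over $\cA$
of length at most $p$, in every $\eta$-chain, has margin $\ge-\eta$. It is
\emph{$\eta$-passive} if this holds for all $p$. It is \emph{$\eta$-coercive} if,
in each $\eta$-chain, the words over $\cA$ form a coercive family.
\end{Definition}

\subsection{The Inductive Step}

\begin{Theorem}\label{thm:step}
There is a neighbourhood $\cU$ of $(\frac25,1)$ such that the following holds
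for $(\theta_0,\omega)\in\cU$ and all sufficiently small $\eta$ with
$1/\eta\in\N$. Put $\eta'=\eta^7$. There are non-empty finite sets $\cB,\cM$,
points $s_0,s_1$, and $\sigma\in(0,1)$ such that $\cB$, $\cM$ and the two discs
$s_i+2\sigma\eta'\overline\D$ are pairwise disjoint subsets of $2\eta\D$.
Moreover, whenever
\[
\cA'\subset2\eta'\overline\D,\qquad
\cA\subset\cB\cup\cM\cup(s_0+\sigma\cA')\cup(s_1+\sigma\cA'),
\]
the following statements hold.
\begin{itemize}
\item[(a)] If $p\ge0$ and $\cA'$ is $(\eta',p)$-passive, then $\cA$ is
$(\eta,p+1)$-passive.
\item[(b)] Let $\cA'$ be $\eta'$-passive. If $\cA'$ is $\eta'$-coercive, or if
$\cA$ omits a point of $\cB\cup\cM$, then $\cA$ is $\eta$-coercive.
\item[(c)] For each $\eta$-chain $\bc$ there is an $\eta'$-chain $\bc'$ with the
following property. The monodromy in $\bc'$ of any sequence $v'$ of even period
is conjugate to the monodromy in $\bc$ of a sequence $v$ of even period. The
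letters of $v$ at odd sites lie in $\cB$. Those at even sites lie in $\cM$ or
have the form $s_{m\bmod2}+\sigma v'_m$.
\end{itemize}
\end{Theorem}
\begin{proof}
Put $\eps=\eta^3$, $\nu=10^{-3}$ and $\varpi_*=\theta_0\theta_1\omega$. All
constants are independent of $\eta$, except those in statements about
coercivity.

\emph{Step 1: the letters in $\cB$.} Write down the list $d_1^*,\dots,d_{2n}^*$
five times. Perturb it slightly, independently of $\eta$, to get labels
$d_j\in(1,1.01)$, indexed by $j\in\Z/10n\Z$, for which
\begin{equation}\label{eq:sidon}
(j,k)\mapsto\theta_0d_j+\theta_1d_k\quad\text{is injective}.
\end{equation}
A generic perturbation achieves this, since $0<\theta_0<\theta_1$. Let $\cB$
consist of the numbers
\[
b_j=\frac{u_j}{1-\varpi_*u_j},\qquad\text{where } u_j=i\eta d_j-\nu\eta^2 .
\]
Then $b_j=i\eta d_j+O(\eta^2)$. Since $\varpi_*$ is close to $0.24$,
\begin{equation}\label{eq:reb}
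\Re b_j=-(\nu+d_j^2\Re\varpi_*)\eta^2+O(\eta^3)\ge-\tfrac14\eta^2 .
\end{equation}

\emph{Step 2: coordinates for chains.} For $\bc$ near $\bc_*$ put
$\vartheta=\ell_1/(\ell_0+\ell_1)$ and $\varpi=\ell_0\ell_1/(\ell_0+\ell_1)$.
Multiplying out gives the star--triangle identity
\begin{equation}\label{eq:star}
F_{\ell_1}K_BF_{\ell_0}=K_{(1-\vartheta)U}F_LK_{\vartheta U},\qquad
U=\frac B{1+\varpi B},\quad L=(\ell_0+\ell_1)(1+\varpi B).
\end{equation}
Write $U_j,L_j$ for the values at $B=b_j+\tau_1$. Then $U_j+\tau_0=M(u_j)$, where
$M$ is the M\"obius map with matrix $K_{\tau_0}F_\varpi K_{\tau_1}F_{-\varpi_*}$.
This map is the identity when $\bc=\bc_*$. Define $x_0,\dots,x_3$ by
\[
M(u)=x_0+\frac{(1+x_1)u}{1-x_2u},\qquad x_3=\vartheta-\theta_1 .
\]
Both $(\tau_0,\varpi,\tau_1)$ and $(x_0,x_1,x_2)$ are local coordinates for $M$,
and $(\vartheta,\varpi)$ are local coordinates for $(\ell_0,\ell_1)$. So
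$x_0,\dots,x_3$ are holomorphic coordinates for $\bc$, centred at $\bc_*$. We
rescale them by setting
\[
x_m=\frac{\eps^2z_m}{(i\eta)^m}\quad(m=0,1,2),\qquad x_3=\frac{\eps z_3}{i\eta}.
\]
Each $z\in\D^4$ corresponds to a chain within $O(\eta^2)$ of $\bc_*$, while
\begin{equation}\label{eq:zsmall}
|z|=O(\eta^7)\quad\text{for every $\eta$-chain}.
\end{equation}

For $q\in\D$ and $z\in\D^4$ define
\[
W_j=K_{(1-\vartheta)M(u_j)-\theta_0u_j+\eps^2q}\,F_{L_j}\,K_{\vartheta M(u_j)-\theta_1u_j}.
\]
Up to kicks at its ends, this is the word \eqref{eq:star} with the letter $b_j$.
With $P_j=M(u_j)-u_j$ it reads
\[
W_j=K_{-x_3u_j}\,K_{\eps^2q+(1-\vartheta)P_j}F_{L_j}K_{\vartheta P_j}\,K_{x_3u_j}.
\]
Here $P_j/\eps^2=z_0+z_1d_j+z_2d_j^2+O(\eta)$, while $x_3u_j/\eps=z_3d_j+O(\eta)$
and $L_j=\omega+O(\eta)$. So at scale $\eps$ we have $W_j=I+O(\eps)$, and taking
the logarithm gives
\begin{equation}\label{eq:W}
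W_j=e^{\eps X_j(q,z)},\qquad X_j(q,z)=X(q,z;d_j)+O(\eta+|\omega-1|).
\end{equation}
The function $X_j$ is holomorphic and trace-free, and the estimate is uniform
for $(\theta_0,\omega)$ near $(\frac25,1)$.

\emph{Step 3: the remaining letters.} If $\cU$, the perturbation of the labels,
and $\eta$ are small enough, then Theorem \ref{thm:flat} applies to each of the
five groups of $2n$ consecutive $X_j$. We apply it with
$\ell=\frac52\theta_0\omega\ell_*$ to the first two groups, and with
$\ell=\frac53\theta_1\omega\ell_*$ to the other three. This fixes $q=q_j$ in each
$W_j$. It also gives a product $\Gamma_0$ of $2n$ gates and a product $\Gamma_1$
of $3n$ gates, which we arrange in a cycle with legs $j\in\Z/10n\Z$.

Let $\kappa_{j,j+1}$ be the sum of the kicks between legs $j$ and $j+1$, and let
$\kappa_{jj}=0$. Define
\[
a_{jk}=-\theta_0u_j-\theta_1u_k+\eps^2q_j+\eps\kappa_{jk},\qquad k\in\{j,j+1\}.
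\]
Let $s_i$ be the number $a_{j,j+1}$ for which $j+1$ is the first leg of
$\Gamma_i$. Let $\cM$ consist of all the other $a_{jk}$, and put
$\sigma=\eps/(5\ell_*)$. We have
$a_{jk}=-i\eta(\theta_0d_j+\theta_1d_k)+\nu\eta^2+O(\eta^3)$. So the claims about
size and disjointness follow from \eqref{eq:sidon}.

We call the letters outside $\cB$ \emph{markers}. The marker $a_{jk}$ has
\emph{type} $(j,k)$. A marker $s_i+\sigma v'$ is \emph{special}, and has the same
type as $s_i$.

A word is a \emph{forward run} if it begins and ends at even sites, has letters
from $\cB$ at all odd sites, and has a marker of type $(j,k)$ between each $b_j$
and the following $b_k$. By construction, up to kicks at its ends, a forward run
at scale $\eps$ is a product of matrices $e^{\eps X_j}$ and kicks
$K_{\kappa_{jk}}$, with an extra kick $K_{v'/(5\ell_*)}$ at each special marker.
So it follows the cycle $\dots,\Gamma_0,\Gamma_1,\Gamma_0,\dots$, with durations
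in $\eps\N$.

A complete passage through $\Gamma_0$ or $\Gamma_1$ is \emph{perfect} if all its
durations equal $T$. This can happen because $T/\eps\in\N$. By Theorem
\ref{thm:flat}(b) and \eqref{eq:zsmall}, in an $\eta$-chain a perfect passage
through $\Gamma_i$ equals, at scale $\sigma$,
\[
K_{y_i'}F_{\ell_i'}K_{y_i},\qquad\text{where }\ y_i,\ y_i',\ \ell_i'-\theta_i\omega=O(\eta^{98}).
\]
Put $\bc'=(\ell_0',\ell_1',y_1'+y_0,y_0'+y_1)$. This is an $\eta'$-chain, since
$(\eta')^{13}=\eta^{91}$. At scale $\sigma$, a string of perfect passages joined
by special markers is a word over $\cA'$ in $\bc'$, up to kicks of size
$O(\eta^{98})$ at its ends. Periodic strings of this kind give (c).

\emph{Step 4: runs.} We now prove (a). Consider a forward run over $\cA$, of
length at most $p+1$, in an $\eta$-chain. Write it at scale $\eps$ as in Step 3,
attach $K_{C_0}$ at both ends, and cut it at the kicks $K_{v'/(5\ell_*)}$. These
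have size $O(\eta^7)$.

The first and last pieces are truncations, so they have margin $\ge c$ by Lemma
\ref{lem:string}(b). The other pieces are complete passages. An imperfect one
contains a gate with $\Delta(t)\ge\eps^2=\eta^6$. By \eqref{eq:zsmall} and Lemma
\ref{lem:string}(a), its margin is $\ge c\eta^6$. We merge consecutive perfect
passages into one piece. This piece corresponds to a word over $\cA'$ of length
at most $p$, so its margin is $\ge-C\eta^7$ by hypothesis.

Lemma \ref{lem:cut} now applies with $h=C\eta^7$. Remove the kicks $K_{C_0}$ and
return to scale $1$. We find that the run, taken from the beginning of its first
$W_j$ to the end of its last, has margin
\begin{equation}\label{eq:run}
\mg\ge-C\eta^3 .
\end{equation}

The reflection $m\mapsto1-m$ of the sites exchanges their parities and preserves
the parities of the bonds. So the reverse of a word in $\bc$ is a word in the
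$\eta$-chain $(\ell_0,\ell_1,\tau_1,\tau_0)$. Hence \eqref{eq:run} also holds for
\emph{backward runs}, by which we mean words whose reverse is a forward run.

\emph{Step 5: arbitrary words.} Cut a word over $\cA$ at its markers into
\emph{blocks}, which are words over $\cB$. At each end of each block attach the
kick $K_{\theta_{1-i}\nu\eta^2}$, where $F_{\ell_i}$ is the bond at that end, and
subtract the same amount from the adjacent marker. The two bonds next to a marker
have different parities, so each marker loses $\nu\eta^2$. The kick that remains
there has real part $O(\eta^3)$.

Call a block \emph{good} if it has exactly one letter, and \emph{bad} otherwise.
We claim that bad blocks satisfy
\begin{equation}\label{eq:defect}
E\ge c\eta^2\sum|\psi_m|^2 ,
\end{equation}
the sum being over their sites. For a block with no letter this follows from
Lemma \ref{lem:small}, since both end kicks are positive. A block with two or
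more letters can be cut into pieces with $r\in\{3,4,5\}$ bonds, the kick at each
cut being shared equally. By \eqref{eq:reb}, in Lemma \ref{lem:small} such a
piece has $\sum c_j\ge-r/4$. As $\Re\ell_i\ge0.39$ and $d_j\ge1$, it also has
\[
V\ge0.39\cdot\tfrac1{12}r(r^2-1)\ge0.26\,r .
\]
There are finitely many kinds of pieces, and adding their estimates gives
\eqref{eq:defect}.

By \eqref{eq:star}, a good block is a bond $F_{\omega+O(\eta)}$ between two kicks
whose real parts are $O(\eta^3)$. Take two consecutive good blocks. After a
reflection if necessary, their letters are at odd sites, say $b_j$ followed by
$b_k$. If the marker between them has type $(j',k')$, then the total kick between
the two bonds is
\[
i\eta\big(\theta_0(d_j-d_{j'})+\theta_1(d_k-d_{k'})\big)+O(\eta^3).
\]
If $(j',k')\ne(j,k)$ we call the pair a \emph{mismatch}. By \eqref{eq:sidon} and
Lemma \ref{lem:small}, mismatches also satisfy \eqref{eq:defect}. (The value of
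$\psi$ inside a good block is bounded by a multiple of those at its ends.)

Choose a maximal collection of disjoint mismatches. Between these and the bad
blocks there remain maximal strings of good blocks containing no mismatch. Each
string is a forward or backward run, and no two of them are adjacent. Their end
kicks differ from those in \eqref{eq:run} by numbers with real part $O(\eta^3)$.
So Lemma \ref{lem:cut} applies with $h=C\eta^3$. After removing the two kicks
attached at the ends of the whole word, its margin is $\ge-C\eta^2\ge-\eta$. This
proves (a).

\emph{Step 6: coercivity.} Under the hypothesis of (b), the decompositions in
Steps 4 and 5 apply to words of every length. By Lemma \ref{lem:cut} it is enough
to show that the pieces form coercive families.

For bad blocks and mismatches this is \eqref{eq:defect}. For truncations and
single passages it follows from Lemma \ref{lem:string}(c). Indeed, the values of
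$|\psi|^2$ at the three sites of a block $W_j=e^{\eps X_j}$ are bounded by a
multiple of $\int|w|^2$ over the corresponding time interval.

In a string of perfect passages, the values inside each passage are bounded by a
multiple of those at its ends, since $\ell_i'\ne0$. So these strings form a
coercive family if $\cA'$ is $\eta'$-coercive. Finally, two consecutive perfect
passages use every letter of $\cB\cup\cM$. If $\cA$ omits such a letter, each
string is therefore a single passage. This proves (b).
\end{proof}

\subsection{The First Step}
The chain of the Schr\"odinger operator has equal bonds. One more step, of a
simpler kind, turns it into a chain near $\bc_*$.

\begin{Theorem}\label{thm:base}
For all sufficiently small $\eta_0>0$ there are $(\theta_0,\omega)\in\cU$ and
distinct $a,b_0,b_1\in3\eta_0\D$ with the following property. Let $\eta$ be
sufficiently small, let $|\tau|<\eta^{14}$, let $\cA'\subset2\eta\overline\D$ be
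$\eta$-passive, and let $\cA\subset\{b_0,b_1\}\cup(a+\frac15\cA')$. Then, in the
chain $(1,1,\tau,\tau)$:
\begin{itemize}
\item[(a)] every word over $\cA$ has margin $\ge-1$;
\item[(b)] these words form a coercive family if $\cA'$ is $\eta$-coercive, or if
$\cA$ omits $b_0$ or $b_1$;
\item[(c)] for some $\eta$-chain $\bc'$, the monodromy in $\bc'$ of any sequence
in $\cA'$ of even period is conjugate to the transfer matrix over one period of a
periodic sequence in $\{b_0,b_1\}\cup(a+\frac15\cA')$.
\end{itemize}
\end{Theorem}
\begin{proof}
Define
\begin{gather*}
u_1=i\eta_0-\eta_0^2,\qquad b_1=\frac{u_1}{1-u_1},\qquad L_1=(1+b_1)(3+b_1),\\
\varrho=\frac{\Re(2/L_1)}{1+\eta_0^2},\qquad L_0=\varrho L_1,\qquad b_0=L_0-2,\qquad u_0=\frac{b_0}{L_0}.
\end{gather*}
Then $\Re u_0=\Re u_1=-\eta_0^2$, and multiplying out gives
\begin{equation}\label{eq:baseblocks}
F_1K_{b_0}F_1=K_{u_0}F_{L_0}K_{u_0},\qquad
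F_1K_{b_1}F_1K_{b_1}F_1=K_{u_1}F_{L_1}K_{u_1}.
\end{equation}
We have $\varrho=\frac23+O(\eta_0^2)$ and $u_0=\frac43i\eta_0+O(\eta_0^2)$. Using
$b_0=2u_0/(1-u_0)$, we find that $b_m=i\eta_0t_m+O(\eta_0^2)$ and
$\Re b_m=c_m\eta_0^2+O(\eta_0^3)$, where
\[
(t_0,c_0)=(\tfrac83,-\tfrac{50}9),\qquad(t_1,c_1)=(1,-2).
\]
Put $\theta_0=\varrho/(1+\varrho)$, $\omega=(L_0+L_1)/5$ and $a=-u_0-u_1$. Then
$L_m=5\theta_m\omega$, and $(\theta_0,\omega)\in\cU$ for small $\eta_0$. We take
$\eta\le\eta_0^3$.

Call the letters in $a+\frac15\cA'$ markers, and cut a word at them into blocks.
Attach $K_{\eta_0^2}$ at each end of each block, and subtract this from the
markers. The kicks that remain at the markers have real part $O(\eta)$. The
blocks with letters $b_0$ or $b_1b_1$ are \emph{good}, and all others are
\emph{bad}. We claim that bad blocks satisfy \eqref{eq:defect}, with $\eta_0$ in
place of $\eta$.

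Let a block have $p$ letters, with parameters $(t^{(j)},c^{(j)})$. The quantity
which has to be positive in Lemma \ref{lem:small} is
\[
Q=2+\sum_{j=1}^p\Big(c^{(j)}+t^{(j)}\sum_{k=1}^pG_{jk}t^{(k)}\Big),\qquad
G_{jk}=\frac{\min(j,k)\,(p+1-\max(j,k))}{p+1}.
\]
For the bad blocks with $p\le2$ its values are as follows.
\[
\begin{array}{c|cccc}
\text{letters}&\text{none}&b_1&b_0b_1\text{ or }b_1b_0&b_0b_0\\ \hline
Q&2&1/2&44/27&46/9
\end{array}
\]
For $p\ge3$ we use $t^{(k)}\ge1$, $G_{jj}\ge\frac12$ and
$\sum_kG_{jk}=\frac12j(p+1-j)$. A letter $b_0$ contributes at least
$-\frac{50}9+\frac83(\frac32+\frac56)>0$ to $Q$. A letter $b_1$ contributes at
least $-2+\frac12j(p+1-j)$. This is non-negative unless $p=3$ and $j\in\{1,3\}$,
when it is $-\frac12$. So $Q\ge1$, and the claim holds for blocks with fewer than
$10$ bonds. Longer blocks are cut into pieces with $10\le r\le19$ bonds. Each
piece has $V\ge8r$ and $\sum c_j\ge-\frac{50}9r$. This proves the claim.

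A mismatch is now a pair of consecutive good blocks of the same kind. By
\eqref{eq:baseblocks}, the total kick between its two bonds is
\[
\pm(u_0-u_1)+O(\eta)=\pm\tfrac13i\eta_0+O(\eta_0^2),
\]
and its real part is $O(\eta)$. So Lemma \ref{lem:small} gives the same estimate
for mismatches as for bad blocks.

A string of good blocks without a mismatch alternates between the two kinds. By
\eqref{eq:baseblocks}, at scale $\frac15$ it is a word over $\cA'$ in a chain
$\bc'=\bc_*+O(|\tau|)$, up to end kicks with real part $O(|\tau|)$. For small
$\eta$ this is an $\eta$-chain. This gives (c), and shows that such strings have
margin $\ge-C\eta$.

Now (a) and (b) follow from Lemma \ref{lem:cut}, with $h=C\eta$, as in Steps 5
and 6 above. For the second case of (b), note that if $b_0$ or $b_1$ is omitted
then each string is a single block.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

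\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta_0<r/4$ as in Theorem \ref{thm:base}. This fixes $\bc_*$. Choose a
sufficiently small $\eta_1$ with $1/\eta_1\in\N$, and put $\eta_{k+1}=\eta_k^7$.
Let $\cB_k,\cM_k,s_{k,0},s_{k,1},\sigma_k$ be given by Theorem \ref{thm:step} for
$\eta=\eta_k$. Put
\[
\cD_k=\cM_k\cup(s_{k,1}+\sigma_k\cB_{k+1}),\qquad \iota_k(v)=s_{k,0}+\sigma_kv .
\]
The set $\cD_k$ is finite, and $\iota_k$ maps $2\eta_{k+1}\overline\D$ into
$2\eta_k\D\setminus(\cB_k\cup\cD_k)$. So the finite sets
\[
\cD_k,\quad\iota_k(\cD_{k+1}),\quad\iota_k\iota_{k+1}(\cD_{k+2}),\quad\dots
\]
are pairwise disjoint and shrink to a point. Let $\cC_k$ be the closure of their
union, and let $\cA_k=\cB_k\cup\cC_k\subset2\eta_k\D$. Then
\begin{equation}\label{eq:rec}
\cC_k=\cM_k\cup(s_{k,0}+\sigma_k\cC_{k+1})\cup(s_{k,1}+\sigma_k\cB_{k+1}).
\end{equation}
Finally, put
\[
\cA_0=\{b_0,b_1\}\cup(a+\tfrac15\cA_1),\qquad \Sigma=-\cA_0,\qquad
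\Omega=2+\eta_1^{14}\D .
\]
The set $\Sigma\subset r\D$ is countable and compact, with exactly one
accumulation point. Below, $\lambda\in\Omega$ and $\tau=\lambda-2$.

(ii) Each $\cA_k$ is trivially $(\eta_k,0)$-passive. Theorem \ref{thm:step}(a)
and induction on $p$, for all $k$ at once, show that each $\cA_k$ is
$\eta_k$-passive. By Theorem \ref{thm:base}(a), every word $g$ over $\cA_0$ has
margin $\ge-1$ throughout $\Omega$. In particular,
\[
\Re(g_{22}/g_{21})\ge-1\qquad\text{wherever }g_{21}\ne0 .
\]
The entry $g_{21}$ is the characteristic polynomial of the corresponding finite
section. Since $\det g=1$, each of its zeros is a pole of $g_{22}/g_{21}$. The
real part of a meromorphic function is unbounded below near a pole. So no finite
section has an eigenvalue in $\Omega$.

We pass to periodic operators as in \cite{Hagger2}. Let $c\in\Sigma^\Z$ have
period $p$, and let $m(\lambda)$ be the product of the matrices
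$K_{\tau-c(j)}F_1$ over one period. Then $\spec A_c$ is the set where the
non-constant polynomial $\operatorname{tr}m$ takes values in $[-2,2]$. Suppose
that this set meets $\Omega$. By the open mapping theorem, there is a
$\lambda\in\Omega$ at which the trace is $2\cos(\pi j/N)$, for some integers
$0<j<N$. Then $m^N=\pm I$, so $(m^N)_{21}=0$. But this entry is the
characteristic polynomial of a finite section of order $Np-1$, a contradiction.
As $\Omega$ is open, $\Omega\cap\Pi(\Sigma)=\varnothing$.

(i) Fix $\lambda\in\Omega$. Parts (c) of Theorems \ref{thm:base} and
\ref{thm:step} give a sequence of $\eta_k$-chains $\bc_k$. In $\bc_k$ take a
sequence of period $2$, with a letter from $\cC_k$ at the even sites and a letter
from $\cB_k$ at the odd sites. As $k\to\infty$ its monodromy tends to $F_\omega$,
so the eigenvalues tend to $1$.

Apply parts (c) repeatedly. By \eqref{eq:rec}, at each level $j$ the new sequence
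again has letters from $\cC_j$ at even sites and from $\cB_j$ at odd sites. We
obtain $c_k\in\Sigma^\Z$, of some period $p_k$, and a solution $x_k\ne0$ of
$A_{c_k}x_k=\lambda x_k$ with
\[
x_k(j+p_k)=\mu_kx_k(j),\qquad \mu_k\to1 .
\]
The sequence $|x_k(j)|\,|\mu_k|^{-j/p_k}$ is periodic. After translating and
normalising, we may therefore assume that $x_k(0)=1$ and
$|x_k(j)|\le|\mu_k|^{j/p_k}$ for all $j$. Along a subsequence, $c_k$ and $x_k$
converge pointwise. The limits satisfy $c\in\Sigma^\Z$, $A_cx=\lambda x$ and
$\|x\|_\infty=x(0)=1$. By \eqref{eq:S}, $\lambda\in S(\Sigma)$.

(iii) Let $\cF_0=-\Sigma'$. The definition of $\cA_0$ and \eqref{eq:rec} give
injections $\cA_{k+1}\to\cA_k$ for $k\ge0$. Let $\cF_{k+1}$ be the preimage of
$\cF_k$. All the $\cF_k$ with $k\geq1$ are $\eta_k$-passive.

The isolated points of $\cA_0$ are dense in it, so $\cF_0$ omits one of them.
Hence either $\cF_0$ omits $b_0$ or $b_1$, or some $\cF_k$ omits a point of
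$\cB_k\cup\cM_k$. In the second case, Theorem \ref{thm:step}(b) shows in turn
that $\cF_j$ is $\eta_j$-coercive for $j=k,\dots,1$. In both cases the words over
$\cF_0$ form a coercive family, by Theorem \ref{thm:base}(b).

So, for each $\lambda\in\Omega$, there is a $C$ such that every solution of
$A_cx=\lambda x$ with $c\in(\Sigma')^\Z$ satisfies
\[
\sum_{|j|\le N}|x(j)|^2\le C\sum_{N-1\le|j|\le N}|x(j)|^2,\qquad N\in\N .
\]
If $x$ is bounded, it follows that $x\in\ell^2(\Z)$. The right-hand side then
tends to zero, so $x=0$. By \eqref{eq:S}, $\lambda\notin S(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The set $\Sigma$ of Theorem \ref{thm:main} is the Hausdorff limit of finite
subsets $\Sigma'$. By (i) and (iii), the distance between $S(\Sigma)$ and
$S(\Sigma')$ is always at least the radius of $\Omega$.

Run an algorithm on $\Sigma$, answering each request with strictly better
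accuracy than it asks for. If the algorithm halts, it has received finitely many
answers, and these are also valid for some finite $\Sigma'\subset\Sigma$. Its
output cannot be within a third of the radius of $\Omega$ of both $S(\Sigma)$ and
$S(\Sigma')$.
\end{proof}

\section{Some Open Problems}

We end with three questions that our construction does not answer.

\medskip
\emph{1. Does $S(\Sigma)=\Pi(\Sigma)$ hold for every finite $\Sigma$?}\quad Each
renormalisation step needs new letters, and by Theorem \ref{thm:main}(iii) none
of them can be spared. For the same reason, our theorem does not decide the
conjecture of \cite{CCL1} on the Feinberg--Zee matrix.

\medskip
\emph{2. Is there an analogue of Theorem \ref{thm:main} on $\Z^N$ for
$N\ge2$?}\quad Formula \eqref{eq:S} holds in every dimension, but our way of
enforcing an order on the values of the potential is one-dimensional.

\medskip
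\emph{3. How large can $S(\Sigma)\setminus\Pi(\Sigma)$ be?}\quad Our disc is
extremely small, and we have not estimated its radius. It would be interesting to
know whether the part of the spectrum that periodic operators miss can make up
most of its area.

\end{document}
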